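\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ch}{\mathbb{C}H}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\sset}{\subseteq}
\newcommand{\piorb}{\pi_1^{\mathrm{orb}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Orth}{\mathrm{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Simple mirrors and generators for braid-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A braid-like group is the orbifold fundamental group of a hyperplane
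complement modulo a discrete group $\G$, the ambient space being
$\C^n$, $\ch^n$ or the symmetric space for $\Orth(2,n)$. Allcock and
Basak proved that it is generated by the meridians of the mirrors
nearest the basepoint, if the reflections in these mirrors generate
$\G$ and satisfy a strong metric condition. We give a generating set
for every reflection group $\G$ and every basepoint, with no metric
hypothesis. It consists of the meridians of the ``simple'' mirrors,
those that cannot be brought closer to the basepoint by reflecting in
a closer mirror. In particular, ordinary height reduction can replace
the Allcock--Basak condition. We also show that their condition
cannot just be omitted, even when $\G$ is finite or has finite
covolume. The main tool is a theorem about loops in families of
ellipsoids. As an application we find generators for the braid-like
group of the lattice $\II_{26,2}$.
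\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

\noindent
Take $n$ distinct points in the plane, and join two of them by a
segment whenever no third point is closer to both than they are to
each other. This is Toussaint's relative neighborhood graph
\cite{Toussaint}. It is connected and planar, so by a theorem of
Sergiescu \cite{Sergiescu} the half twists along its edges generate
the $n$-strand braid group. For collinear points they are Artin's
generators. We will show that this rule for choosing generators
extends to the braid-like groups of Allcock and Basak \cite{AB1}, for
any reflection group and any basepoint.

We work in their setting. The space $X$ is $\C^n$, complex hyperbolic
space $\ch^n$, or the Hermitian symmetric space for $\Orth(2,n)$. We
are given a locally finite set $\M$ of complex hyperplanes with union
$\HH$, a discrete group $\G$ of isometries preserving $\M$, and a
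point $a\in X-\HH$. The braid-like group is
$$
G_a=\piorb\bigl((X-\HH)/\G,a\bigr),
$$
an extension of $\G$ by $\pi_1(X-\HH,a)$. For $H\in\M$, the complex
reflections in $\G$ with mirror $H$ generate a cyclic group of some
order $n_H\geq1$. We write $R_H$ for the generator that rotates
through $2\pi/n_H$. The \emph{meridian} $\mu_{a,H}\in G_a$ is the
following lift of $R_H$. Travel from $a$ almost to the nearest point
of $H$, making small positive detours around any hyperplanes in the
way. Then turn through $2\pi/n_H$ around $H$, and continue to
$R_H(a)$ along the $R_H$-image of the outward path.

Let $\calC$ be the set of hyperplanes nearest $a$. The main theorem
of Allcock and Basak \cite[Thm.~1.2]{AB1} says that the meridians
$\mu_{a,C}$, $C\in\calC$, generate $G_a$, provided that the $R_C$
generate $\G$ and that
\begin{itemize}
\item[$(*)$] for every $H\in\M-\calC$, a power of some $R_C$ moves $a$
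closer to the point $p$ of $H$ nearest $a$.
\end{itemize}
This condition is restrictive. For example, take the $3$-strand braid
group with $a=(0,1,e^{i\theta})$ and $\pi/3<\theta\leq\pi$. Then
$(*)$ fails for every $\theta$. It also falls slightly short in the
example in $\ch^{13}$ that motivated \cite{AB1}, where it has to be
supplemented by variants that refer to a small ball around $p$
\cite[Lemma~3.1]{AB1}. Much more is now known about that example
\cite{AB2}, including a proof of Allcock's monstrous proposal by Engel
and Looijenga \cite{EL}, and about other particular arrangements, such
as the one for cubic surfaces \cite{ABL}. But we know of no later
improvement of the general criterion.

Call $H\in\M$ \emph{reducible} if there is a complex reflection
$R\in\G$, with mirror in $\M$, such that both the mirror of $R$ and
the hyperplane $R^{-1}(H)$ are strictly closer to $a$ than $H$ is.
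Otherwise call $H$ \emph{simple}. The hyperplanes nearest $a$ are
always simple. (For suitable basepoints, Basak \cite{Basak-diagrams}
proposed the nearest mirrors as analogues of the simple mirrors of a
Weyl group.) Our main result makes no assumption on $a$.

\begin{theorem}
\label{thm-main}
If $H\in\M$ is reducible, then $\mu_{a,H}$ lies in the group generated
by the meridians of the hyperplanes closer to $a$ than $H$.
Consequently the meridians of the simple hyperplanes generate the full
preimage in $G_a$ of $\langle R_H:H\in\M\rangle\sset\G$.
\end{theorem}

\begin{corollary}
\label{cor-nearest}
Suppose the $R_H$, $H\in\M$, generate $\G$. Suppose that for every
$H\in\M-\calC$, a power of some $R_C$, $C\in\calC$, moves $a$ closer
to $H$. Then the $\mu_{a,C}$, $C\in\calC$, generate $G_a$. \qed
\end{corollary}

A reflection that moves $a$ closer to $p$ moves it closer to $H$, so
this contains the Allcock--Basak theorem. It also covers all the
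triangles above. Its hypothesis is the height reduction commonly used
to prove that a set of reflections generates a reflection group
\cite{Conway,Allcock,Basak-bimonster}. So any such proof also gives
generators for the braid-like group.

The best statement one could hope for is that $(*)$ can be deleted
outright, so that the nearest meridians generate $G_a$ whenever their
reflections generate $\G$. For the classical braid group this follows
from Sergiescu's theorem. In general it is false.

\begin{theorem}
\label{thm-counter}
In each of the following cases $\M$ is a single $\G$-orbit of mirrors,
and there is a basepoint $a$ such that the $R_C$, $C\in\calC$,
generate $\G$ but the $\mu_{a,C}$ do not generate $G_a$.
\begin{enumerate}
\item\label{item-H3}
$\G$ is the Coxeter group of type $H_3$, with its $15$ mirrors, and
$X$ is any of the three spaces, of any dimension $n\geq3$.
\item\label{item-DM}
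$X=\ch^9$ and $\G$ is the finite-covolume group of Mostow and Thurston
for which $(X-\HH)/\G$ is the moduli space of $12$ unordered points on
the sphere.
\end{enumerate}
\end{theorem}

The proof of theorem~\ref{thm-main} keeps two ideas from \cite{AB1}:
induction on the distance to $a$, and conjugation by a meridian to
pass from a ball $B$ around $a$ to the ball $R(B)$. The difficulty is
that $H$ may meet $R(B)$ far from the point where it touches $B$, with
many other hyperplanes in between. We overcome this by joining $B$ to
$R(B)$ through a pencil of \emph{ellipsoids}. These are convex open
sets defined by Hermitian or quadratic forms; in $\C^n$ and $\ch^n$
they include all balls, and in $\ch^n$ all horoballs. As in Voronoi's
reduction theory, the advantage of forms is linearity: an ellipsoid
meets a given hyperplane just if its form satisfies a linear
inequality. This leads to an exact criterion, which involves no group
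$\G$.

\begin{theorem}
\label{thm-ellipsoids}
Let $E$ and $E_i$, $i\in I$, be ellipsoids containing a point
$c\in X-\HH$. The image of $\pi_1(E-\HH,c)$ in $\pi_1(X-\HH,c)$ lies
in the group generated by the images of the $\pi_1(E_i-\HH,c)$ if and
only if every $H\in\M$ that meets $E$ meets some $E_i$.
\end{theorem}

Ellipsoids also let us put the basepoint at infinity
(theorem~\ref{thm-cusp}). This reduces the case analysis in
\cite[\S5]{AB1} to one inequality (remark~\ref{rem-leech}), and it
gives the following example in the $\Orth(2,n)$ case. Write the even
unimodular lattice of signature $(26,2)$ as
$$
\II_{26,2}=\Lambda\oplus\langle e_1,f_1\rangle\oplus\langle e_2,f_2\rangle,
$$
where $\Lambda$ is the Leech lattice, $e_i^2=f_i^2=0$ and
$e_i\cdot f_i=1$. A root is a lattice vector of norm~$2$.

\begin{theorem}
\label{thm-26-2}
Let $\M$ consist of the mirrors of the roots of $\II_{26,2}$, and let
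$\G$ be generated by their reflections. Then the braid-like group is
generated by the meridians, as defined in section~\ref{sec-cusp}, of
the roots $s$ with $(s\cdot e_1)^2+(s\cdot e_2)^2=1$.
\end{theorem}

Section~\ref{sec-ellipsoids} introduces ellipsoids and proves
theorem~\ref{thm-ellipsoids}. Section~\ref{sec-meridians} brings in
$\G$ and proves theorem~\ref{thm-main}. Section~\ref{sec-cusp} treats
basepoints at infinity, and section~\ref{sec-counter} constructs the
counterexamples. The only result of \cite{AB1} that our theorems rely
on is its theorem~1.1, which we recall as theorem~\ref{thm-AB}.

\section{Loops in ellipsoids}
\label{sec-ellipsoids}

\noindent
We use one model for all three spaces. Let $(\K,\kappa)$ be $(\C,0)$,
$(\C,1)$ or $(\R,1)$, and let $V$ be the $\K$-vector space
$\K^n\oplus\C$. A \emph{form} means a Hermitian form on $V$ (a
quadratic form if $\K=\R$), regarded as a real-valued function. Set
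$J(u,z)=|u|^2-\kappa|z|^2$. The subspaces complementary to
$0\oplus\C$ are the graphs
$$
V_x=\{(u,u\cdot x):u\in\K^n\},\qquad x\in\C^n,
$$
where $u\cdot x=\sum u_jx_j$. Then
$$
X=\{x\in\C^n: J\text{ is positive definite on }V_x\}
$$
is $\C^n$, $\ch^n$ or the symmetric space for $\Orth(2,n)$,
respectively. (The usual model for $\kappa=1$ uses $V_x^\perp$ in
place of $V_x$. When $\K=\R$, the complex structure of $X$ is not the
one inherited from $\C^n$.) Convexity always refers to the affine
structure of $\C^n$.

The hyperplanes of $X$ are the sets $H_s=\{x\in X:s\in V_x\}$ with
$J(s)>0$, and we normalize by $J(s)=1$. If $s=(u,z)$ then $H_s$ is
the intersection of $X$ with the affine hyperplane $u\cdot x=z$. Each
complex reflection of $X$ is induced by a linear map of $V$ preserving
$J$, which we denote by the same letter.

For $c\in X$ we define a form $h_c$. If $\kappa=0$ then
$h_c(u,z)=|z-u\cdot c|^2$. If $\kappa=1$ then $h_c$ is the orthogonal
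projection to $V_c^\perp$, followed by $-J$. This form is positive
semidefinite with kernel $V_c$. For a suitable scale of the metric,
\begin{equation}
\label{eq-distance}
h_c(s)=d(c,H_s)^2\quad\text{if }\kappa=0,
\qquad
h_c(s)=\sinh^2d(c,H_s)\quad\text{if }\kappa=1.
\end{equation}

Call a form $h$ \emph{admissible} if it is positive semidefinite and
$Q=J-h$ is negative definite on $0\oplus\C$. The admissible forms make
up a convex set, which contains the positive definite forms and the
positive multiples of each $h_c$. For admissible $h$ we set
$$
E(h)=\{x\in\C^n: J-h\text{ is positive definite on }V_x\}\sset X.
$$
An \emph{ellipsoid} is a nonempty set of this sort. It is open. It is
convex, because $x\mapsto Q(u,u\cdot x)$ is concave for every $u$.
Increasing $h$ shrinks $E(h)$, and a complex reflection $R$ carries
$E(h)$ to $E(h\circ R^{-1})$. The ellipsoids $E(h_c/r)$ exhaust $X$ as
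$r\to\infty$. If $h$ is positive definite then $E(h)$ has compact
closure in $X$, so it meets only finitely many members of $\M$.

For the rest of the section we fix $c\in X-\HH$. Suppose $c\in E(h)$.
Then $V=V_c\oplus N$, where $N$ is the $Q$-orthogonal complement of
$V_c$, and $Q$ is negative definite on $N$. So $Q$ has signature
$(n,1)$ or $(n,2)$, and $E(h)$ is the set of its maximal positive
definite subspaces. That is, $E(h)$ is itself a copy of $\ch^n$ or of
the symmetric space for $\Orth(2,n)$, with a metric of its own.

Let $H=H_s\in\M$ satisfy $h(s)\leq1$, that is, $Q(s)\geq0$. Write
$s=s'+s''$ with $s'\in V_c$ and $s''\in N$. Then $s''\neq0$ because
$c\notin H$, so $Q(s')>0$. Let $W$ be the $Q$-orthogonal complement of
$s'$ in $V_c$, and define points $x_\tau$ by
\begin{equation}
\label{eq-perpendicular}
V_{x_\tau}=W\oplus\K(s'+\tau s''),\qquad 0\leq\tau\leq1.
\end{equation}
This sum is $Q$-orthogonal, and
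$Q(s'+\tau s'')=(1-\tau^2)Q(s')+\tau^2Q(s)$. So $Q$ is positive on
every nonzero vector of these subspaces, except that it vanishes on
$\K s$ when $h(s)=1$. Since $J\geq Q$ and $J(s)=1$, the points
$x_\tau$ are defined and lie in $X$. They form a path from $c$ to $H$,
which we call the \emph{$h$-perpendicular}. In particular,
\begin{equation}
\label{eq-meets}
H_s\text{ meets }E(h)\iff h(s)<1,
\end{equation}
the forward implication being obvious. If $h(s)=1$ we say that $H$
\emph{touches} $E(h)$. In that case all of the perpendicular except
its endpoint lies in $E(h)$.

The subspaces $W\oplus\K(s'+v)$, for $v\in N$ near the segment
$[0,s'']$, form a real surface in $X$ containing the perpendicular.
Each member of $\M$ meets it at most once, since two of these
subspaces intersect in $W\sset V_c$. We orient it using
$N\cong V/V_c$, oriented once and for all in agreement with the
complex structure of $X$. The \emph{lasso}
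$\ell(h,H)\in\pi_1(X-\HH,c)$ is a loop in this surface. It follows the
perpendicular, with small positive semicircular detours around the
points of $\HH$, then circles $x_1$ once positively and comes back the
same way. It can be drawn in any neighborhood of the perpendicular.

Adding a multiple of $h_c$ to $h$ changes neither $Q|_{V_c}$ nor $N$.
So it changes neither the perpendicular nor the lasso, as long as they
remain defined. If $H$ meets $E(h)$, then in the metric of $E(h)$ the
perpendicular is the shortest geodesic from $c$ to $H$, and our
surface lies along the complex line through it. So $\ell(h,H)$ is the
loop that \cite[\S2]{AB1} attaches to $H$ in the symmetric space
$E(h)$. If $h$ is a multiple of $h_c$, then it is also the loop
attached to $H$ in $X$.

\begin{theorem}[{\cite[Thm.~1.1]{AB1}}]
\label{thm-AB}
For a locally finite hyperplane arrangement in any of the three
spaces, and any basepoint in its complement, the lassos around the
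hyperplanes generate the fundamental group of the complement.\qed
\end{theorem}

Write $\Pi(h)$ or $\Pi(E)$ for the image of $\pi_1(E-\HH,c)$ in
$\pi_1(X-\HH,c)$, where $E=E(h)$. Applied to $E(h)$, the theorem gives
\begin{equation}
\label{eq-lassos-generate}
\Pi(h)=\bigl\langle\,\ell(h,H):H\in\M\text{ meets }E(h)\,\bigr\rangle.
\end{equation}
We will deduce theorem~\ref{thm-ellipsoids} from three lemmas. The
first two describe how $\Pi(h)$ changes under a small change of $h$.

\begin{lemma}[Absorbing a perpendicular]
\label{lem-absorb}
Suppose $c\in E(h)$, that $H_s\in\M$ touches $E(h)$, and that $h'$ is
admissible with $h'(s)<1$. Then for all small $t>0$, the ellipsoid
$E((1-t)h+th')$ contains the whole $h$-perpendicular from $c$ to
$H_s$. In particular, $\ell(h,H_s)\in\Pi((1-t)h+th')$.
\end{lemma}

\begin{proof}
Fix a norm on $V$ and let $T$ be the compact set of unit vectors in
the subspaces \eqref{eq-perpendicular}. On $T$ the form $J-h$ is
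nonnegative and vanishes only at multiples of $s$. The form $J-h'$ is
positive on an open neighborhood of those points. Outside that
neighborhood $J-h$ has a positive lower bound on $T$. So
$(1-t)(J-h)+t(J-h')$ is positive on $T$ for small $t>0$.
\end{proof}

Now fix a subgroup $G$ of $\pi_1(X-\HH,c)$. Call an admissible form
$h$ with $c\in E(h)$ \emph{good} if $\Pi(h)\sset G$, and \emph{bad}
otherwise. Badness is an open condition, because a loop in $E(h)$ is
compact and so lies in $E(h')$ for all $h'$ near $h$.

\begin{lemma}[Limits of bad forms]
\label{lem-limit}
Suppose $h$ is positive definite, good, and a limit of bad forms. Then
$\ell(h,H)\notin G$ for some $H\in\M$ that touches $E(h)$.
\end{lemma}

\begin{proof}
For small $\e>0$ the form $h^+=h-\e h_c$ is positive definite, so only
finitely many hyperplanes meet $E(h^+)$. After decreasing $\e$, these
are exactly the ones that meet or touch $E(h)$.

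If $v\neq0$ and $h(v)\leq J(v)$, then $h^+(v)<J(v)$. Indeed, either
$h_c(v)>0$, or $v\in V_c$ and already $h(v)<J(v)$. In other words,
$h>J$ on the compact set of unit vectors where $h^+\geq J$. The same
then holds for every $h'$ near $h$, which gives $E(h')\sset E(h^+)$.
Some such $h'$ is bad, so $h^+$ is bad.

By \eqref{eq-lassos-generate}, some $\ell(h^+,H)=\ell(h,H)$ lies
outside $G$. Since $h$ is good, this $H$ does not meet $E(h)$. So it
touches $E(h)$.
\end{proof}

\begin{lemma}[Convexity]
\label{lem-convex}
If $k_0$ and $k_1$ are good, then so is $k_t=(1-t)k_0+tk_1$ for every
$t\in[0,1]$.
\end{lemma}

\begin{proof}
Suppose some $k_t$ is bad. Adding small positive definite forms to
$k_0$ and $k_1$ keeps them good and keeps $k_t$ bad. Since $\M$ is
countable, we may therefore assume that $k_0$ and $k_1$ are positive
definite and that $k_0(s)\neq k_1(s)$ for all $H_s\in\M$. Consider
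$$
Z=\{(t,\lambda)\in[0,1]\times[0,\infty):k_t+\lambda h_c\text{ is bad}\}.
$$
This set is nonempty and relatively open. It is also bounded. To see
this, note that only finitely many $H_s\in\M$ have $k_0(s)<1$ or
$k_1(s)<1$, and each has $h_c(s)>0$. So for large $\lambda$ and all
$t$, the convex set $E(k_t+\lambda h_c)$ misses $\HH$, by
\eqref{eq-meets}.

Choose $(t,\lambda)$ in the closure of $Z$ with $\lambda$ maximal. The
openness of $Z$ shows that $\lambda>0$ and that
\begin{equation}
\label{eq-top-level}
k_{t'}+\lambda h_c\text{ is good for every }t'\in[0,1].
\end{equation}
Put $h=k_t+\lambda h_c$. By lemma~\ref{lem-limit}, some $H_s$ touches
$E(h)$ and has $\ell(h,H_s)\notin G$.

We claim there is a form $h'$ with $h'(s)<1$ such that the whole
segment from $h$ to $h'$ is good. If $t\in\{0,1\}$, take $h'=k_t$;
every form on the segment is at least the good form $k_t$. If $0<t<1$,
choose $i\in\{0,1\}$ with $k_i(s)<k_t(s)$, take $h'=k_i+\lambda h_c$,
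and use \eqref{eq-top-level}. Now lemma~\ref{lem-absorb} gives
$\ell(h,H_s)\in G$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-ellipsoids}]
Write $E=E(k)$ and $E_i=E(k_i)$, and let $G$ be generated by the
$\Pi(E_i)$. Suppose some $H\in\M$ meets $E$ but no $E_i$. The linking
number with the affine hyperplane containing $H$ vanishes on each
$\Pi(E_i)$, by convexity, but not on $\Pi(E)$. So $\Pi(E)\not\sset G$.

Conversely, suppose every hyperplane meeting $E$ meets some $E_i$, but
that $k$ is bad. After increasing $k$ slightly we may assume it is
positive definite. As in the previous proof, the set of
$\lambda\geq0$ for which $k+\lambda h_c$ is bad is nonempty,
relatively open and bounded. Let $\lambda>0$ be its supremum. Then
$h=k+\lambda h_c$ is good, and lemma~\ref{lem-limit} provides an $H_s$
touching $E(h)$ with $\ell(h,H_s)\notin G$.

Since $k(s)<h(s)=1$, this hyperplane meets $E$. So $k_i(s)<1$ for some
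$i$. The segment from $h$ to $k_i$ is good by lemma~\ref{lem-convex},
and lemma~\ref{lem-absorb} again gives the contradiction
$\ell(h,H_s)\in G$.
\end{proof}

\section{The simple meridians generate}
\label{sec-meridians}

\noindent
As in \cite[\S3]{AB1}, an element of $G_c$ is a pair $(\gamma,g)$,
where $g\in\G$ and $\gamma$ is a homotopy class of paths in $X-\HH$
from $c$ to $g(c)$. Writing concatenation from left to right, the
product is $(\gamma,g)(\gamma',g')=(\gamma\,g(\gamma'),gg')$. The
kernel of $G_c\to\G$ is $\pi_1(X-\HH,c)$. A path $\delta$ from $c'$ to
$c$ identifies $G_c$ with $G_{c'}$, by
$(\gamma,g)\mapsto(\delta\,\gamma\,g(\delta)^{-1},g)$. The $n_H$th
power of $\mu_{c,H}$ is the lasso around $H$ in $X$. From now on a
\emph{reflection} means a nontrivial power of some $R_H$.

Let $E$ be an ellipsoid containing $c$, and let $R$ be a reflection
whose mirror meets $E$. An \emph{$E$-lift} of $R$ is an element
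$(\alpha\beta,R)$ of $G_c$, where $\alpha$ is a path in $E-\HH$ and
$\beta$ is a path in $R(E)-\HH$. The set $E\cap R(E)$ is nonempty,
open and convex, so the complement of $\HH$ in it is nonempty and
connected. Hence $E$-lifts exist. Moreover any two of them lie in the
same double coset of $\Pi(E)$. Indeed, if $\delta$ joins the ends of
$\alpha$ and $\alpha'$ in $(E\cap R(E))-\HH$, then
$$
\alpha'\beta'\simeq
(\alpha'\delta^{-1}\alpha^{-1})(\alpha\beta)(\beta^{-1}\delta\beta'),
$$
and the outer factors are loops in $E-\HH$ and $R(E)-\HH$.

We define $G_c(E)\sset G_c$ as the group generated by $\Pi(E)$ and the
$E$-lifts of all reflections whose mirrors meet $E$. Two properties
are immediate from the definitions.
\begin{itemize}
\item[(a)] A path in $E-\HH$ from $c'$ to $c$ identifies $G_c(E)$ with
$G_{c'}(E)$.
\item[(b)] If $R$ is a reflection and $g=(\gamma,R)\in G_c$, then
$\gamma$ identifies $G_{R(c)}(R(E))$ with $g\,G_c(E)\,g^{-1}$.
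\end{itemize}

\begin{lemma}[Theorem~\ref{thm-ellipsoids} in the quotient]
\label{lem-orbifold}
Let $E$ and $E_i$, $i\in I$, be ellipsoids containing $c\in X-\HH$,
such that every $H\in\M$ meeting $E$ meets some $E_i$. Then $G_c(E)$
lies in the group $G$ generated by the $G_c(E_i)$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm-ellipsoids} gives $\Pi(E)\sset G$. Let $R$ be a
reflection whose mirror $H$ meets $E=E(k)$, and choose $E_i=E(k_i)$
meeting $H$. Put $F_t=E((1-t)k+tk_i)$ for $t\in[0,1]$. By
\eqref{eq-meets}, $H$ meets every $F_t$, and every hyperplane meeting
$F_t$ meets $E$ or $E_i$. So $\Pi(F_t)\sset G$ by
theorem~\ref{thm-ellipsoids}. Thus for each $t$, either all the
$F_t$-lifts of $R$ lie in $G$, or none do. By compactness of paths, an
$F_t$-lift is also an $F_{t'}$-lift for $t'$ near $t$. So the
alternative that holds is locally constant in $t$. The lifts lie in
$G$ for $t=1$, hence also for $t=0$.
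\end{proof}

The next lemma replaces \cite[Lemma~3.1]{AB1} as the inductive step.

\begin{lemma}[Pushing an ellipsoid toward its reflection]
\label{lem-push}
Let $B=E(h)$ contain $a$, and let $R$ be a reflection whose mirror
meets $B$. Put $E_t=E((1-t)h+t\,h\circ R^{-1})$. Then for all small
$t>0$ we have $a\in E_t$ and $G_a(E_t)\sset G_a(B)$.
\end{lemma}

\begin{proof}
Choose a $B$-lift $g=(\alpha\beta,R)\in G_a(B)$, and let $c$ be the
end of $\alpha$. It lies in $B$ and $R(B)$, hence in every $E_t$,
$0\leq t\leq1$. Identify $G_c$ with $G_a$ by means of $\alpha$. Then
$G_c(B)=G_a(B)$ by (a), and
$G_c(R(B))=g\,G_a(B)\,g^{-1}=G_a(B)$ by (a) and (b). Every hyperplane
meeting $E_t$ meets $B$ or $R(B)$, so lemma~\ref{lem-orbifold} gives
$G_c(E_t)\sset G_a(B)$. For small $t$ the path $\alpha$ lies in $E_t$,
and then $G_c(E_t)=G_a(E_t)$ by (a).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
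Let $H=H_s$ be reducible, by means of the reflection $R$. Put
$h=h_a/h_a(s)$ and $B=E(h)$. By \eqref{eq-distance} and
\eqref{eq-meets}, $H$ touches $B$, and the hyperplanes $H'$ meeting
$B$ are those closer to $a$ than $H$. The $h$-perpendiculars from $a$
are the ordinary ones in $X$. So by \eqref{eq-lassos-generate},
$\Pi(B)$ is generated by powers of these $\mu_{a,H'}$. Also,
$\mu_{a,H'}^j$ is a $B$-lift of $R_{H'}^j$ for $0<j<n_{H'}$. Therefore
$G_a(B)$ is the group generated by the $\mu_{a,H'}$.

The mirror of $R$ meets $B$, and so does $R^{-1}(H)$. The latter says
$(h\circ R^{-1})(s)<1$. Take $E_t$ as in lemma~\ref{lem-push}, with
$t>0$ small. By lemma~\ref{lem-absorb}, $E_t$ contains the whole
perpendicular from $a$ to $H$. So $\mu_{a,H}$ is an $E_t$-lift of
$R_H$, or an element of $\Pi(E_t)$ if $R_H=1$. In either case
$\mu_{a,H}\in G_a(E_t)\sset G_a(B)$. This is the first assertion.

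By local finiteness we may use induction on $d(a,H)$. It shows that
the group generated by the simple meridians contains all the
meridians. So it maps onto $\langle R_H:H\in\M\rangle$, and it
contains $\pi_1(X-\HH,a)$ by theorem~\ref{thm-AB}.
\end{proof}

\section{Basepoints at infinity}
\label{sec-cusp}

\noindent
Lemmas \ref{lem-orbifold} and~\ref{lem-push} do not require the
ellipsoids to be centered at a point of $X$. So let $h$ be any
admissible form with $A=E(h)$ nonempty, and call $h(s)$ the
\emph{height} of $H_s$. We assume that the heights of the members of
$\M$ form a closed discrete subset of $[1,\infty)$. Then $A$ misses
$\HH$, and we fix $a\in A$. For example, in $\ch^n$ one can take $h$
to be a multiple of $|\langle\,\cdot\,,\rho\rangle|^2$ for a null
vector $\rho$, so that $A$ is a horoball. In this section $\calC$
denotes the set of hyperplanes of height~$1$, which may be infinite.

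Let $C=H_s\in\calC$, and let $p$ be the end of the $h$-perpendicular
from $a$ to $C$. We saw that $h<J$ on $V_p-\K s$, so no other member
of $\M$ contains $p$. Choose $y\neq p$ on the perpendicular, very near
$p$. We define the meridian $\mu_C\in G_a$ by carrying $\mu_{y,C}$
back to $a$ along the perpendicular. Any other path in $A$ would give
the same result, so for horoballs these are the meridians used in
\cite{AB1}.

\begin{theorem}[Height reduction suffices]
\label{thm-cusp}
Suppose that for each $H\in\M-\calC$ there is a reflection $R$ such
that the mirror of $R$ and $R^{-1}(H)$ both have smaller height than
$H$. Then the $\mu_C$, $C\in\calC$, generate the preimage in $G_a$ of
$\langle R_H:H\in\M\rangle$.
\end{theorem}

\begin{proof}
Let $G$ be the group they generate. Call $H\in\M$ \emph{covered} if it
meets an ellipsoid $E\ni a$ with $G_a(E)\sset G$. We show by induction
on height that every hyperplane is covered.

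First take $C\in\calC$, with $p$ and $y$ as above. For large
$\lambda$, the $R_C$-invariant ellipsoid $U=E(\lambda h_p)$ meets no
member of $\M$ except $C$. We may suppose $\mu_{y,C}$ lies in $U$, and
then it generates $G_y(U)$. The group $G_y(A)$ is trivial. So by
lemma~\ref{lem-orbifold}, $E_t=E((1-t)h+t\lambda h_p)$ satisfies
$G_y(E_t)\sset\langle\mu_{y,C}\rangle$. For small $t>0$ it contains
the perpendicular from $a$ to $p$, by lemma~\ref{lem-absorb}. Hence
$G_a(E_t)\sset\langle\mu_C\rangle$, and $C$ is covered.

Now let $H$ have height $r>1$, and put $B=E(h/r)$. All the hyperplanes
meeting $B$ are covered, so $G_a(B)\sset G$ by
lemma~\ref{lem-orbifold}. Apply lemma~\ref{lem-push} to $B$ and the
given reflection $R$. Since $H$ touches $B$ and meets $R(B)$, it meets
the resulting ellipsoids $E_t$ for $t>0$. So $H$ is covered.

Lemma~\ref{lem-orbifold} now gives $G_a(E)\sset G$ for every ellipsoid
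$E\ni a$. These exhaust $X$, so $G$ contains $\pi_1(X-\HH,a)$ and a
lift of every $R_H$.
\end{proof}

\begin{remark}[The Leech cusp in $\ch^{13}$]
\label{rem-leech}
This gives a short proof of \cite[Thm.~1.5]{AB1}. In the notation of
\cite[\S5]{AB1}, let $s$ be a root with $|m|>1$. The covering radius
argument at the start of the proof of \cite[Lemma~5.2]{AB1} provides a
Leech root $l$ such that $w=\langle s,l\rangle/m$ has $0<\re w\leq2$
and $|\im w|\leq\sqrt3/2$. Applying the $\zeta$-reflection in $l$ to
$\rho$ multiplies $|\langle s,\rho\rangle|$ by $|w-(1-\zeta)|/\sqrt3$.
This is less than $1$ for one of $\zeta=e^{\pm2\pi i/3}$, so
theorem~\ref{thm-cusp} applies with no exceptional cases.
\end{remark}

\begin{proof}[Proof of theorem~\ref{thm-26-2}]
On $V=\II_{26,2}\otimes\R$ we take $J(v)=v^2/2$. Put
$m(v)=(v\cdot e_1,v\cdot e_2)$ and $h(v)=|m(v)|^2$. The ellipsoid
$E(h)$ is nonempty, since $J-h$ is positive definite on the span of
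$\Lambda$, $f_1+2e_1$ and $f_2+2e_2$. As $\Lambda$ has no roots, every
root has $m\neq0$, so the heights are positive integers. The group
$\mathrm{GL}_2(\Z)$ acts on the lattice, by its natural action on
$\langle e_1,e_2\rangle$ and the dual action on
$\langle f_1,f_2\rangle$. Applying it to $e_1+f_1$ shows that every
primitive $u\in\Z^2$ is $m(l)$ for some root $l$.

Let $s$ be a root with $m=m(s)$ of length${}>1$. By
theorem~\ref{thm-cusp}, it suffices to find a root $l$ such that
$m(l)$ and $m-(s\cdot l)\,m(l)$ are both shorter than $m$.

Suppose $m$ is primitive. Then it is the sum of its Farey parents $u$
and $u'$. They form a basis of $\Z^2$ and lie in the same closed
quadrant as $m$, so both are shorter than $m$. Choose a root $l$ with
$m(l)=u$. The isometry $v\mapsto v+(v\cdot e_1)e_2-(v\cdot e_2)e_1$
preserves $m(v)$, and applying it to $l$ changes $s\cdot l$ by
$\det(u,m)=\pm1$. So we can arrange that $s\cdot l=1$, as required.

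Otherwise $m=du$ with $u$ primitive and $d\geq2$. It is enough to find
a root $l$ with $m(l)=u$ and $1\leq s\cdot l\leq d$. For this we may
use $\mathrm{GL}_2(\Z)$ to suppose $u=(1,0)$, and then follow Conway
\cite{Conway}. Write $s=\sigma+df_1+xe_1+ye_2$ with $\sigma\in\Lambda$,
so that $\sigma^2+2dx=2$. For $\lambda\in\Lambda$, the root
$l=\lambda+f_1+(1-\lambda^2/2)e_1$ has $m(l)=u$ and
$$
s\cdot l=d+\frac1d-\frac d2\Bigl(\frac\sigma d-\lambda\Bigr)^2.
$$
The covering radius of $\Lambda$ is $\sqrt2$ by \cite{CPS}, so we can
choose $\lambda$ to make this integer lie in $[1/d,\,d+1/d]$. Then it
lies in $[1,d]$.
\end{proof}

\section{The nearest meridians need not generate}
\label{sec-counter}

\noindent
In this section we prove theorem~\ref{thm-counter}, and $\calC$ is
again the set of mirrors nearest $a$. The perpendicular from $a$ to
$C\in\calC$ meets no other mirror. So when $\M$ is a single orbit, the
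$\mu_{a,C}$ all lie in the conjugacy class of a small turn around a
generic point of $\HH$. In both examples we will map $G_a$ to a
permutation group in which this class has small support.

We begin with $H_3$ acting on $\C^3$. Put $\phi=(1+\sqrt5)/2$ and
$\psi=1/\phi$. We scale the roots to have norm $4$; they are the
cyclic permutations of $(\pm2,0,0)$ and $(\pm\phi,\pm1,\pm\psi)$. Set
$$
\alpha=(\phi,1,\psi),\quad\beta=(\phi,1,-\psi),\quad\gamma=(0,2,0),
\qquad a=(2\psi,\,-1,\,i\phi\sqrt3).
$$
Then $|s\cdot a|^2=4$ for $s=\alpha,\beta,\gamma$. It equals $12$ for
$s=(\phi,-1,\pm\psi)$, and $16\psi^2>6$ for $s=(2,0,0)$. Up to sign,
all remaining roots have $|s_3|\geq1$, and hence
$|s\cdot a|^2\geq3\phi^2>7$. So $\calC$ consists of the mirrors of
$\alpha$, $\beta$ and $\gamma$. We write $\mu_\alpha$, $\mu_\beta$ and
$\mu_\gamma$ for their meridians, and say that $x$ and $y$
\emph{braid} if $xyx=yxy$.

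\begin{lemma}
\label{lem-braid}
The meridian $\mu_\gamma$ braids with $\mu_\alpha$ and with
$\mu_\beta$.
\end{lemma}

\begin{proof}
The map $x\mapsto(\bar x_1,\bar x_2,-\bar x_3)$ fixes $a$ and $\gamma$,
exchanges $\alpha$ and $\beta$, and reverses the sense of all
meridians. So it suffices to treat $\mu_\alpha$.

The roots $\pm\alpha,\pm\gamma,\pm(\alpha-\gamma)$ form an $A_2$
system, whose mirrors contain the point $o=i(-1,0,\phi^2)$. The
projections of $a$ to the mirrors of $\alpha$ and $\gamma$ are
$$
p_\alpha=a-\tfrac14(1+i\sqrt3)\alpha,
\qquad p_\gamma=(2\psi,0,i\phi\sqrt3).
$$
We claim that the convex hull $K$ of $a,p_\alpha,p_\gamma,o$ misses
the other twelve mirrors. Each of these has a root $s$ of one of the
following sorts: $s=(-2,0,0)$, or $s=(-\phi,\pm1,\psi)$, or $s_3\geq1$
and $|s_1|\leq1$. Using $s\cdot\alpha<4$, one sees in each case that
$$
\im(s\cdot o)=\phi^2s_3-s_1>0,\qquad
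\im(s\cdot p_\alpha)=\sqrt3\bigl(\phi s_3-\tfrac14s\cdot\alpha\bigr)>0.
$$
The numbers $s\cdot a$ and $s\cdot p_\gamma$ also have positive
imaginary part, except for $s=(-2,0,0)$, when both equal $-4\psi$. So
all four values lie in the convex set $\{\im z>0\}\cup(-\infty,0)$,
which omits $0$. This proves the claim.

Let $Y$ be the union of the images of a small convex open neighborhood
of $K$ under the Weyl group $S_3$ of the $A_2$ system. It is
star-shaped about $o$, meets only the three $A_2$ mirrors, and
contains paths representing $\mu_\alpha$ and $\mu_\gamma$. Scaling
toward $o$ shows that $\piorb((Y-\HH)/S_3,a)$ is the braid-like group
of the $A_2$ arrangement alone, namely the $3$-strand braid group.
There $a$ corresponds to a nondegenerate triangle in $\C$, since
$(\alpha\cdot a)/(\gamma\cdot a)\notin\R$. The two meridians are the
half twists along two of its sides, so they braid. Hence their images
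in $G_a$ braid too.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-counter}\eqref{item-H3}]
First take $X=\C^3$. The reflections in $\alpha,\beta,\gamma$ generate
an irreducible reflection group of rank $3$. It contains an element of
order $5$, because $\alpha$ and $\beta$ make angle $\pi/5$. So it is
all of $\G$.

By Brieskorn's theorem \cite{Brieskorn}, $G_a$ is the Artin group
$$
\langle\sigma_1,\sigma_2,\sigma_3\mid
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\
\sigma_1\sigma_3=\sigma_3\sigma_1,\
(\sigma_2\sigma_3)^2\sigma_2=(\sigma_3\sigma_2)^2\sigma_3\rangle,
$$
and our three meridians are conjugate to $\sigma_1$. The assignment
$$
\sigma_1\mapsto(4\,6\,5),\qquad\sigma_2\mapsto(3\,4\,5),\qquad
\sigma_3\mapsto(1\,2\,3)
$$
respects the relations: both sides of the first become $(3\,6)(4\,5)$,
and both sides of the third become $(1\,4)(2\,5)$. So $G_a$ acts
transitively on six points, with the meridians acting as $3$-cycles.
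Two $3$-cycles whose supports share at most one point do not braid.
By lemma~\ref{lem-braid}, each of $\mu_\alpha$ and $\mu_\beta$
therefore moves at most one point not moved by $\mu_\gamma$. So the
three meridians have a common fixed point, and do not generate $G_a$.

For general $X$, let $\G$ act on the first three coordinates in the
model of section~\ref{sec-ellipsoids}, and pad $a$ with zeros. Then
$X$ is a convex $\G$-invariant neighborhood of $0$ in $\C^n$, and the
mirrors are the same linear hyperplanes. So the braid-like group is
unchanged. For $s=(u,0)$, formula \eqref{eq-perpendicular} with $Q=J$
shows that the perpendicular from $x$ to $H_s$ is the Euclidean one,
and that the complex line through it lies in $x+\C u$. So the
meridians are the Euclidean ones, up to inverting all of them. It
remains to choose a basepoint with the right nearest mirrors.

If $\K=\C$ then $h_x(u,0)$ is proportional to $|u\cdot x|^2$, so a
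small positive multiple of $a$ will do. If $\K=\R$, regard points of
$\C^n$ as real $2\times n$ matrices. Then
$h_x(u,0)=(xu)^T(1-xx^T)^{-1}(xu)$, which equals $|au|^2$ for
$x=(1+aa^T)^{-1/2}a\in X$. This $x$ is the image of $a$ under an
orientation-preserving real-linear map of $\C$, applied to every
coordinate. Such a map commutes with $\G$, preserves each mirror, and
carries meridians to meridians. So $x$ will do.
\end{proof}

Now we turn to the example in $\ch^9$, for which we use the following
facts \cite{Thurston,Mostow,Troyanov}. Consider the Euclidean cone
metrics on the oriented sphere with $12$ cone points of angle
$5\pi/3$, up to similarity. Their moduli space is an orbifold
$(\ch^9-\HH)/\G$, where $\G$ has finite covolume and $\M$ is one orbit
of mirrors, with $n_H=3$. Approaching a point of $\HH$ makes two or
more cone points collide. The group $G_a$ is the mapping class group
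of the sphere with $12$ marked points, and the small turns around
generic points of $\HH$ are the half twists. Since these generate
$G_a$, the $R_H$ generate $\G$.

The local coordinates in $\C^{9,1}$ are the developed edge vectors of
a geodesic triangulation, and the Hermitian form is minus the area.
The developed vector of an embedded geodesic arc $e$ joining two
distinct cone points is a linear function on $\C^{9,1}$. Its zero set
is a mirror $H_e$, and the half twist along $e$ maps to $R_{H_e}$. All
these linear functions are equivalent, up to scalars of modulus~$1$.
So by \eqref{eq-distance}, $\sinh^2d(x,H_e)$ is a fixed positive
multiple of $\operatorname{length}(e)^2/\operatorname{area}$. By a
\emph{shortest arc} we mean an arc of least length among all those
joining distinct cone points.

\begin{lemma}
\label{lem-shortest}
The mirrors nearest $a\in\ch^9-\HH$ are the $H_e$ for which $e$ is a
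shortest arc of the cone metric $a$.
\end{lemma}

\begin{proof}
For $x\in\ch^9-\HH$ put $f(x)=d(x,H_e)$, where $e$ is a shortest arc
of $x$. The shortest arcs of nearby metrics are continuations of
shortest arcs of $x$. So $f$ is locally a minimum of finitely many
distance functions, hence locally $1$-Lipschitz. It tends to $0$ as
$x$ tends to a point of $\HH$.

Let $C\in\calC$, and let $p$ be its point nearest $a$. Then
$f(x)\leq d(x,p)$ for all $x\neq p$ on the geodesic from $a$ to $p$.
Taking $x=a$ shows that $H_e\in\calC$ for every shortest arc $e$ of
$a$. Taking $x\neq a$ near $a$ gives such an arc $e$ with
$d(a,x)+d(x,H_e)\leq d(a,p)=d(a,H_e)$. So the perpendicular from $a$
to $H_e$ passes through $x$, and therefore coincides with the
perpendicular to $C$. A complex hyperplane is determined by a point
and a normal vector, so $H_e=C$.
\end{proof}

\begin{lemma}[A deformed icosahedron]
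\label{lem-icosahedron}
Some cone metric $a$ has exactly ten shortest arcs, forming an
embedded path through eleven of the cone points.
\end{lemma}

\begin{proof}
Label the vertices of the regular icosahedron with unit edges by
$v_\infty$, $w_\infty$ and $v_i,w_i$ for $i\in\Z/5$. Here $v_\infty$
is adjacent to each $v_i$, $w_\infty$ is adjacent to each $w_i$, and
$w_i$ is adjacent to $v_i$ and $v_{i+1}$. We perturb the $30$ edge
lengths. For small perturbations every shortest arc is an edge.

If the sides of a unit equilateral triangle change at rates
$\delta_1,\delta_2,\delta_3$, then the angle opposite the first
changes at the rate $(2\delta_1-\delta_2-\delta_3)/\sqrt3$. So the
derivative of the cone angle at a vertex $v$ is $2/\sqrt3$ times
$$
D_v(\delta)=\sum_{e\text{ in the link of }v}\delta_e-\sum_{e\ni v}\delta_e.
$$
Let $T$ consist of $w_\infty w_0$ and the ten edges $v_iw_i$ and
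$v_{i+1}w_i$. Put $\delta=0$ on these ten, and define $\delta$ on the
other edges by
$$
\begin{array}{c|ccccc}
i&0&1&2&3&4\\\hline
v_\infty v_i&6&6&6&6&6\\
v_iv_{i+1}&8&6&5&5&6\\
w_{i-1}w_i&8&8&5&4&5\\
w_\infty w_i&0&4&11&11&4
\end{array}
$$
Then $\delta$ vanishes on $T$ and is positive elsewhere, and one
checks that $D_v(\delta)=0$ for all twelve vertices.

We claim that the $22$ linear functions $D_v$ ($v\neq v_\infty$) and
$\delta_e$ ($e\in T$) are independent. Suppose $\sum y(v)D_v$ involves
only the edges in $T$, where $y(v_\infty)=0$. Then for each edge
outside $T$, the sum of $y$ over its endpoints equals the sum over the
two opposite vertices. The edges $v_\infty v_i$ give
$y(v_{i-1})+y(v_{i+1})=y(v_i)$. Solutions of this recurrence have
period $6$, and ours also has period $5$, so it is constant and hence
zero. The edges $v_iv_{i+1}$ now give $y(w_i)=0$, and the edges
$w_{i-1}w_i$ give $y(w_\infty)=0$. This proves the claim.

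By the implicit function theorem there is a deformation with initial
velocity $\delta$ that preserves the lengths of the edges in $T$ and
eleven of the cone angles. It preserves the twelfth by Gauss--Bonnet.
After a short time, all edges outside $T$ have length${}>1$. By the
same independence we can then lengthen $v_0w_0$ very slightly, fixing
the cone angles and the other lengths in $T$. The shortest arcs now
form the path $w_\infty,w_0,v_1,w_1,\dots,w_4,v_0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-counter}\eqref{item-DM}]
Take $a$ from lemma~\ref{lem-icosahedron}. By
lemma~\ref{lem-shortest}, the $R_C$ are the images of the half twists
along the ten shortest arcs. These half twists generate the stabilizer
of $v_\infty$ in the mapping class group, since that stabilizer is the
image of the braid group of a disk around the path. The stabilizer
contains the square of every half twist. So the group generated by the
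$R_C$ contains $R_H^2=R_H^{-1}$ for every $H\in\M$, and equals $\G$.

On the other hand, $G_a$ maps onto $S_{12}$ by permuting the cone
points. The $\mu_{a,C}$ are half twists, so they map to at most ten
transpositions. These cannot generate $S_{12}$.
\end{proof}

\end{document}
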